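# Near-lossless online contention resolution for matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove three theorems about online contention resolution schemes (OCRSs).

1. Every $k$-fold matroid union has a $(1-2.04/\sqrt k)$-selectable OCRS against an adaptive online adversary. This rate is optimal. The previous bound was $1-O(\sqrt{\log k/k})$.
2. A sequence of matroids admits $(1-o(1))$ prophet inequalities if and only if its correlation gaps tend to $1$. In that case it also admits $(1-o(1))$-selectable OCRSs against the almighty adversary.
3. Every matroid has a $0.3178$-selectable OCRS against the almighty adversary. The previous bound was $1/4$.

All three schemes decompose the matroid according to equilibrium prices.

## 1. Background and results

Let $M$ be a matroid on $E$ with rank function $r$. Its polytope is
$$P(M)=\{x\ge 0: x(T)\le r(T)\text{ for all }T\subseteq E\},\qquad x(T)=\sum_{e\in T}x_e .$$
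The set $R(x)$ of *active* elements contains each $e$ independently with probability $x_e$.

An OCRS knows $M$ and $x\in P(M)$. It learns one element at a time whether that element is active, and it irrevocably accepts an independent set of active elements. It is *$\alpha$-selectable* if it accepts each $e$ with probability at least $\alpha x_e$, whatever the adversary does. We consider two adversaries.

- The **online adversary** chooses the next element knowing the entire past, but not the activity of unrevealed elements or future coin tosses.
- The **almighty adversary** knows all activities and coin tosses in advance.

An $\alpha$-selectable OCRS gives an $\alpha$-competitive prophet inequality [FSZ].

The *$k$-fold union* $M^{(k)}$ is the matroid whose independent sets are the unions of $k$ independent sets of $M$. Examples include $k$-uniform matroids, edge sets of arboricity at most $k$, and assignments with $k$ copies of each resource.

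### Best previous results

This account is from memory, since I could not search the literature.

**Uniform matroids.** Alaei [A] obtained selectability $1-1/\sqrt{k+3}$, and Jiang, Ma and Zhang [JMZ] found the exact constant. The order $1/\sqrt k$ of the loss is optimal [HKS]. The source paper, by Dinev and Weinberg [DW], gives a simple scheme with loss $O(1/\sqrt k)$ for a fixed order. It also shows that the optimal loss against the almighty adversary is $\Theta(\sqrt{\log k/k})$.

**Guarantees near $1$ for other matroids.** Alon, Gravin, Pollner, Rubinstein, Wang, Weinberg and Zhang [AG+] asked which matroids admit prophet inequalities with ratio approaching $1$. They showed that large girth does not suffice, and that $k$-fold unions admit selectability $1-O(\sqrt{\log k/k})$. This left both the optimal rate and a characterization open.

**General matroids.** Lee and Singla [LS] obtained $1/2$ for a fixed order. Against the almighty adversary, the best bound I know is the $1/4$ of Feldman, Svensson and Zenklusen [FSZ]. Livanos [L] obtained $1/e$ for special classes and showed that greedy schemes cannot exceed $1/e$.

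### New results

**Theorem 1 (optimal rate for unions).** For every matroid $M$ and every $k\ge1$, the matroid $M^{(k)}$ has an OCRS against the online adversary with selectability at least
$$1-\frac{2.04}{\sqrt k}.$$
More generally, impose finitely many constraints, each a $k$-fold union on a subset of $E$, with each element involved in at most $L$ of them. For $x$ lying in all their polytopes, one can achieve selectability
$$1-\frac{\sqrt{2\ln(2L)}+2.04}{\sqrt k}.$$

Uniform matroids show that the rate $1/\sqrt k$ is optimal. By [DW], it cannot be attained against the almighty adversary.

For the second theorem, define
$$\nu_M(x)=\mathbb E\big[|R(x)|-r(R(x))\big],\qquad \varepsilon(M)=\sup_{0\ne x\in P(M)}\frac{\nu_M(x)}{x(E)} .$$
Then $1-\varepsilon(M)$ is the *correlation gap* of $M$, which is the best guarantee for offline contention resolution [CVZ]. Let $1-\rho(M)$ be the best prophet-inequality ratio for $M$, in the worst case over independent nonnegative values and fixed orders known to the gambler.

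**Theorem 2 (characterization).** Every matroid $M$ of positive rank has a greedy OCRS with selectability at least $1-4\sqrt{\varepsilon(M)}$ against the almighty adversary. Moreover,
$$2^{-10}\,\varepsilon(M)^8\le \rho(M)\le4\sqrt{\varepsilon(M)}.$$
Hence, for any sequence of matroids, the following are equivalent:

- the correlation gaps tend to $1$;
- the optimal prophet-inequality ratios tend to $1$;
- the optimal selectabilities against the almighty adversary tend to $1$.

**Theorem 3 (beyond $1/4$).** Let $\gamma=3.1461\ldots$ be the root of $\gamma=2+\ln\gamma$ that exceeds $1$. Every matroid has a greedy OCRS with selectability $1/\gamma>0.3178$ against the almighty adversary.

Greedy schemes may be randomized, as in [FSZ].

### Borrowed ideas and tools

Chains of minors were introduced into OCRSs in [FSZ]. The minimax step follows [CVZ, LS]. Our prices come from a variant of the Eisenberg–Gale program, closely related to principal partitions and Fujishige's lexicographically optimal bases. Schemes with an order-independent, Gibbs-type output law were developed by Aminian, Niazadeh and Nuti [ANN]. Step 1 of Proposition 8 is modeled on Gurvits's capacity method. The thinning probabilities in Section 5 are of the kind used in [L].

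Besides textbook matroid theory and probability, we use one deep result.

**Log-concavity theorem** ([ALOV, BH]). *For every matroid, the polynomial $\sum_{I\text{ independent}}\prod_{e\in I}w_e$ is log-concave on the nonnegative orthant.*

Those papers prove the stronger statement that $\sum_I w_0^{|E|-|I|}\prod_{e\in I}w_e$ is completely log-concave. Setting $w_0=1$ gives the form above.

## 2. The common framework

We delete elements with $x_e=0$. Thus $x>0$ and $M$ has no loops. Deletion does not increase $\varepsilon(M)$. We write $S+e=S\cup\{e\}$ and $S-e=S\setminus\{e\}$. A *family* is a nonempty, downward-closed collection $D$ of feasible sets.

### 2.1 Two ways to run a family

**The greedy rule** accepts an active element whenever the accepted set stays in $D$. Call $e$ *safe* if $I+e\in D$ for every $I\in D$ with $I\subseteq R(x)-e$.

Safety is independent of the activity of $e$, and a safe active element is accepted in every order. So if a random family makes every element safe with probability at least $\alpha$, the greedy rule is $\alpha$-selectable against the almighty adversary.

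**The sampling rule** is defined for activity probabilities $y\in[0,1)^E$. Let $S$ have the law of $R(y)$ conditioned on $R(y)\in D$. Suppose $e$ arrives after the set $U$ has been processed and $A\subseteq U$ has been accepted.

> Draw a fresh sample $S'$ from the law of $S$ given $S\cap U=A$. Accept $e$ if it is active and $S'+e\in D$.

**Lemma 4.** Against every online adversary, the output of the sampling rule has the law of $S$. Element $e$ is accepted with probability $y_e\Pr[S+e\in D]$.

*Proof.* Let $R=R(y)$ and $e\notin U$. The event $\{R+e\in D,\ R\cap U=A\}$ implies $R\in D$ and is independent of whether $e\in R$. Therefore
$$\Pr[e\in S\mid S\cap U=A]=y_e\Pr[S+e\in D\mid S\cap U=A].$$
The right side is the probability that the rule accepts $e$, given the whole past and the adversary's choice of $e$.

Consequently, for each fixed $T$, the quantity $\Pr[S=T\mid S\cap U=A]$ is a martingale as $(U,A)$ evolves. It starts at $\Pr[S=T]$ and ends at the indicator that the output is $T$. This proves the first claim. The displayed identity with $U=\emptyset$ gives the second. ∎

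### 2.2 Weighted averages suffice

**Lemma 5.** Assign a vector $\sigma(D)\in[0,1]^E$ to each family $D$. Suppose that for every $m\in\mathbb R_{>0}^E$ some random family satisfies $\mathbb E[m\cdot\sigma(D)]\ge\alpha\, m(E)$. Then a single random family satisfies $\mathbb E[\sigma_e(D)]\ge\alpha$ for all $e$.

*Proof.* There are finitely many families. By continuity, $\max_D m\cdot\sigma(D)\ge\alpha$ for every probability vector $m$. Apply the minimax theorem. ∎

### 2.3 Equilibrium prices

An *equilibrium* is a pair $(p,b)$ such that $p\in\mathbb R_{>0}^E$ and $b$ maximizes $p\cdot z$ over $z\in P(M)$. Its *value* is $V=p\cdot b$.

Take a chain from $\emptyset$ to $E$ of level sets $\{e:p_e\ge t\}$. Consecutive members $F'\subset F$ define a *block* $C=F\setminus F'$ and its *minor* $N=(M|F)/F'$.

A union of independent sets, one from each minor, is independent in $M$. Hence a union of independent sets, one from each $N^{(k)}$, is independent in $M^{(k)}$. The *fine decomposition* uses all level sets, so that each block $C$ has a single price $p_C$.

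**Lemma 6.** Fix $m\in\mathbb R_{>0}^E$.

(a) In any equilibrium, $b(F)=r(F)$ for every level set $F$, and $b|_C\in P(N)$ for every block $C$ with minor $N$.

(b) If $v\in\theta P(M)$ with $0\le\theta<1$, there is an equilibrium with $m_e=p_e(b_e-v_e)$ for all $e$. Its value satisfies $V\le m(E)/(1-\theta)$.

(c) For any continuous functions $f_e:[0,1]\to(0,\infty)$, there is an equilibrium with $m_e=p_ef_e(b_e)$ for all $e$.

*Proof.* (a) By the matroid greedy algorithm,
$$\int_0^\infty r(\{p\ge t\})\,dt=V=\int_0^\infty b(\{p\ge t\})\,dt.$$
Since $b(F)\le r(F)$ for all $F$, every level set is tight. For $T\subseteq C$ it follows that
$$b(T)=b(T\cup F')-r(F')\le r(T\cup F')-r(F')=r_N(T).$$

(b) Maximize $\sum_e m_e\ln(b_e-v_e)$ over $b\in P(M)$ with $b>v$. The domain contains $v+(1-\theta)\mathbf 1/|E|$. The objective tends to $-\infty$ as any $b_e$ approaches $v_e$, so the maximum is attained.

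Let $p$ be the gradient at a maximizer $b$. The first-order condition says that $(p,b)$ is an equilibrium. Finally, $m(E)=V-p\cdot v\ge(1-\theta)V$.

(c) Maximize $\sum_e m_e\int_0^{b_e}dt/f_e(t)$ over $P(M)$, and again let $p$ be the gradient. ∎

## 3. Proof of Theorem 1

The main step is Proposition 8. It bounds the blocking probabilities in an arbitrary $k$-fold union in terms of a single Poisson variable.

### 3.1 A one-dimensional estimate

Put
$$\Pi(\lambda)=\Pr[\mathrm{Poi}(\lambda)\le k],\qquad \varphi(t)=t-1-\ln t.$$
Fix $\ell\in(0,k]$, to be chosen later, and define
$$c=\mathbb E[\mathrm{Poi}(\ell)\mid \mathrm{Poi}(\ell)\le k]\in(0,\ell),\qquad \kappa=-\ln\Pi(\ell)-c\,\varphi(\ell/c).$$
We claim that
$$\ln\Pi(\lambda)+c\,\varphi(\lambda/c)\ge-\kappa\qquad\text{for all }\lambda>0. \tag{1}$$
Up to an additive constant, the left side equals $\ln\sum_{j\le k}\lambda^j/j!-c\ln\lambda$. This is convex in $\ln\lambda$, and its derivative vanishes at $\lambda=\ell$ by the choice of $c$. This proves (1).

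Taking $\lambda=c$ in (1) shows that $\kappa>0$. Also,
$$c\,\varphi(\ell/c)=\int_c^\ell\frac{t-c}{t}\,dt\ge\frac{(\ell-c)^2}{2k},$$
so
$$\kappa+\frac{(\ell-c)^2}{2k}\le-\ln\Pi(\ell). \tag{2}$$

### 3.2 The blocking inequality

Let $N$ be a matroid on $C$ and put $Q=kP(N)$. By Edmonds's covering theorem, a multiset is a union of $k$ independent sets exactly when its multiplicity vector lies in $Q$.

For $y\in[0,1)^C$ and $u\in\mathbb R_{\ge0}^C$, let $Z(y,u)$ be the random vector with coordinates $\mathrm{Ber}(y_e)+\mathrm{Poi}(u_e)$, all summands being independent. Define
$$\Phi(y,u)=\ln\Pr[Z(y,u)\in Q].$$
This is finite, because $Z=0$ has positive probability.

**Lemma 7.** The function $\Phi(y,u)$ is concave in $u$, and
$$\frac{\partial\Phi}{\partial u_e}=-\Pr[Z+\mathbf 1_e\notin Q\mid Z\in Q]. \tag{3}$$

*Proof.* Replace every element of $N$ by $n+1$ parallel copies, and take the $k$-fold union. Give one copy of $e$ the weight $y_e/(1-y_e)$ and each other copy the weight $u_e/n$. The independent-set polynomial becomes
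$$\sum_{\substack{S\subseteq C,\ a\in\mathbb Z_{\ge0}^C\\ \mathbf 1_S+a\in Q}}\ \prod_{e\in S}\frac{y_e}{1-y_e}\ \prod_{e\in C}\binom n{a_e}\Big(\frac{u_e}n\Big)^{a_e}.$$
By the log-concavity theorem, its logarithm is concave in $u$. As $n\to\infty$, this logarithm converges to $\Phi(y,u)+u(C)-\sum_e\ln(1-y_e)$. Hence $\Phi$ is concave in $u$.

Differentiating the Poisson probabilities gives
$$\partial_{u_e}\Pr[Z\in Q]=\Pr[Z+\mathbf 1_e\in Q]-\Pr[Z\in Q].$$
Since $Q$ is downward closed, (3) follows. ∎

**Proposition 8.** Let $b\in P(N)$ and $y\in[0,1)^C$, and suppose that $s=cb-y$ has positive coordinates. Let $S$ be $R(y)$ conditioned on being independent in $N^{(k)}$. Then
$$\sum_{e\in C}s_e\Pr[S+e\text{ is dependent in }N^{(k)}]\le\kappa\, b(C).$$

*Proof.* Since $b>0$, the matroid $N$ has no loops. Steps 1 and 2 show that $\Phi(y,s)\ge-\kappa\, b(C)$.

*Step 1: replace the Bernoulli variables by Poisson variables.* Consider parameters $(y'+y_e\mathbf 1_e,\,u)$ with $y'_e=0$. Put
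$$q=\Pr[Z(y',u)+\mathbf 1_e\in Q\mid Z(y',u)\in Q].$$
We have $q>0$, because $Z(y',u)=0$ is possible and $\mathbf 1_e\in Q$. Set $t_e=1/q$.

Conditioning on the Bernoulli variable at $e$ and using concavity of the logarithm,
$$\Phi(y'+y_e\mathbf 1_e,u)=\Phi(y',u)+\ln(1-y_e+y_eq)\ge\Phi(y',u)-y_e\ln t_e .$$
On the other hand, the tangent inequality from Lemma 7 gives
$$\Phi(y',u+t_ey_e\mathbf 1_e)\le\Phi(y',u)-t_ey_e(1-q)=\Phi(y',u)-y_e(t_e-1).$$
Subtracting,
$$\Phi(y'+y_e\mathbf 1_e,u)\ge\Phi(y',u+t_ey_e\mathbf 1_e)+y_e\varphi(t_e).$$

Starting from $(y,s)$, apply this to each element in turn. We end at $(0,u)$ with $u_e=s_e+t_ey_e$. Put $\lambda_e=u_e/b_e$. Since $\varphi$ is convex, $\varphi(1)=0$ and $y_e+s_e=cb_e$, we have $y_e\varphi(t_e)\ge cb_e\,\varphi(\lambda_e/c)$. Thus
$$\Phi(y,s)\ge\Phi(0,u)+\sum_e b_e\,c\,\varphi(\lambda_e/c). \tag{4}$$

*Step 2: reduce to independent sets.* Write $b=\mathbb E[\mathbf 1_I]$ for a random independent set $I$ of $N$. Let $u^I$ equal $\lambda_e$ on $I$ and $0$ elsewhere, so that $u=\mathbb E[u^I]$.

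A nonnegative vector supported on $I$ lies in $Q$ exactly when all its coordinates are at most $k$. By concavity,
$$\Phi(0,u)\ge\mathbb E\,\Phi(0,u^I)=\sum_e b_e\ln\Pi(\lambda_e).$$
Combining this with (4) and (1) gives $\Phi(y,s)\ge-\kappa\, b(C)$.

*Step 3: take the tangent at $u=0$.* By Lemma 7,
$$-\kappa\, b(C)\le\Phi(y,s)\le\Phi(y,0)-\sum_e s_e\Pr[\mathbf 1_S+\mathbf 1_e\notin Q].$$
We have $\Phi(y,0)\le0$. If $S+e$ is dependent in $N^{(k)}$, then $\mathbf 1_S+\mathbf 1_e\notin Q$. The proposition follows. ∎

### 3.3 The scheme

Let $x\in P(M^{(k)})$, so that $x/k\in P(M)$. For $0<d<c$, put
$$y=\frac{c-d}{k}\,x\in[0,1)^E.$$

Fix weights $m>0$ and apply Lemma 6(b) to $v=y/c\in(1-d/c)P(M)$. With $s=cb-y>0$, we obtain
$$m_e=\frac{p_es_e}{c},\qquad V\le\frac cd\,m(E).$$

Take the fine decomposition. Let $D$ consist of the sets whose intersection with each block is independent in the corresponding $N^{(k)}$. Let $S$ be $R(y)$ conditioned on lying in $D$. This conditioning factors over the blocks, so Proposition 8 applies to each block and gives
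$$\sum_e m_e\Pr[S+e\notin D]\le\sum_C\frac{p_C}{c}\,\kappa\, b(C)=\frac{\kappa V}{c}\le\frac\kappa d\,m(E).$$
By Lemma 5, there is a random family $D$ with $\Pr[S+e\notin D]\le\kappa/d$ for **every** $e$.

The scheme draws this family. It retains each active element, on arrival, with probability $(c-d)/k$. It then runs the sampling rule, treating only retained elements as active. By Lemma 4, a retained element is rejected with probability at most $\kappa/d$.

With several constraints, use a common retention coin and run a separate sampling rule for each constraint. Each rule keeps its own record of acceptances. Accept an element only if all of its rules accept it. The output is feasible by downward closure.

Lemma 4 applies to each rule, because the other rules' past coins can be regarded as the adversary's. By a union bound, the selectability is at least
$$1-\frac{k-c+d}{k}-\frac{L\kappa}{d}. \tag{5}$$
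This bound holds trivially when $d\ge c$, since it is then negative.

Now choose $\ell$ with $\Pi(\ell)^L\ge1/2$, and set $d=\sqrt{L\kappa k}$. By (2),
$$\frac{(\ell-c)^2}{k}+2L\kappa\le2\ln2.$$
By Cauchy–Schwarz, the loss in (5) is
$$\frac{k-\ell}{k}+\frac1{\sqrt k}\left(\frac{\ell-c}{\sqrt k}+\sqrt2\,\sqrt{2L\kappa}\right)\le\frac{k-\ell}{k}+\sqrt{\frac{6\ln2}{k}},$$
and $\sqrt{6\ln2}<2.04$.

For a single constraint, take $\ell=k$. This is allowed because $k$ is a median of $\mathrm{Poi}(k)$.

For general $L$, take $\ell=k-\sqrt{2k\ln(2L)}$. If this is not positive, the claim is vacuous. Otherwise the Chernoff bound gives
$$1-\Pi(\ell)\le e^{-(k-\ell)^2/(2k)}=\frac1{2L},$$
so $\Pi(\ell)^L\ge1/2$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

For any matroid $N$, the function $\nu_N$ is multilinear, with
$$\partial_e\nu_N(z)=\Pr[e\in\operatorname{span}_N(R(z)-e)]. \tag{6}$$
These derivatives are nonnegative and nondecreasing in $z$.

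### 4.1 A correlation gap near 1 gives a greedy scheme

Write $\varepsilon=\varepsilon(M)$. Fix $x\in P(M)$, weights $m>0$ and $\delta\in(0,1)$. Put $y=(1-\delta)x$. Lemma 6(b) gives an equilibrium with
$$m_e=p_e(b_e-y_e),\qquad V\le m(E)/\delta.$$
This time use only the level sets $F_j=\{p\ge2^j\}$ for $j\in\mathbb Z$. Let $C_j=F_j\setminus F_{j+1}$, with minor $N_j$.

A minor can have a much worse correlation gap than $M$. However, its loss is small relative to $b(F_j)$:
$$\nu_{N_j}(b|_{C_j})\le\varepsilon\, b(F_j). \tag{7}$$
To see this, let $J$ be a basis of $F_{j+1}$ and put $z=\mathbf 1_J+b|_{C_j}$. By Lemma 6(a), $z\in P(M)$ and $z(E)=b(F_j)$. For $T\subseteq C_j$, the nullity of $J\cup T$ in $M$ equals the nullity of $T$ in $N_j$. Hence $\nu_{N_j}(b|_{C_j})=\nu_M(z)\le\varepsilon z(E)$.

For $e\in C_j$, put $\beta_e=\partial_e\nu_{N_j}(y|_{C_j})$. Integrating the nondecreasing derivatives (6) along the segment from $y$ to $b$ gives
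$$\sum_{e\in C_j}(b_e-y_e)\beta_e\le\nu_{N_j}(b|_{C_j}).$$
Using (7),
$$\sum_e m_e\beta_e\le\varepsilon\sum_j2^{j+1}b(F_j)=\varepsilon\sum_e b_e\sum_{j:\,2^j\le p_e}2^{j+1}\le4\varepsilon V\le\frac{4\varepsilon}{\delta}\,m(E).$$

Retain each element independently with probability $1-\delta$. Let $D$ consist of the sets of retained elements that are independent in $\bigoplus_jN_j$. Element $e$ is safe with probability $(1-\delta)(1-\beta_e)$.

By Lemma 5, some greedy scheme has selectability at least $1-\delta-4\varepsilon/\delta$. Take $\delta=2\sqrt\varepsilon$. If this is at least $1$, the claim is vacuous. If $\varepsilon=0$, let $\delta\to0$ and use compactness of the set of random families.

This proves the first assertion. The reduction of [FSZ] then gives $\rho(M)\le4\sqrt\varepsilon$.

### 4.2 A worse correlation gap gives a hard prophet instance

Fix $0\ne x\in P(M)$. Write $\nu=\nu_M$ and $X=x(E)$, and suppose $\nu(x)=\epsilon X$ with $\epsilon>0$. It suffices to show that $\rho(M)\ge2^{-10}\epsilon^8$.

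Let the variables $t_e$ be independent and uniform on $[0,1/x_e]$. Give $e$ the value $(1-t_e)^+$. For $t\in[0,1]$, the set $R_t=\{e:t_e\le t\}$ has the law of $R(tx)$. The prophet earns $\int_0^1r(R_t)\,dt$, whose expectation is at most $X/2$.

Define the threshold
$$\tau_e=\min\big\{1,\ \inf\{t\ge0:e\in\operatorname{span}(R_t-e)\}\big\}.$$
It does not depend on $t_e$. We show that these thresholds fluctuate, and then that their fluctuations force regret.

**Step 1: the thresholds fluctuate.** Put $h_e(t)=\partial_e\nu(tx)$, which equals $\Pr[\tau_e\le t]$ for $t<1$. Define
$$H(t)=\sum_ex_eh_e(t),\qquad W(t)=\sum_ex_e\min\{h_e(t),1-h_e(t)\}.$$
Then $H(t)=\frac{d}{dt}\nu(tx)$ is nondecreasing, $0\le H\le X$, and $\int_0^1H=\epsilon X$. In particular,
$$\int_0^1(1-t)H(t)\,dt\ge\epsilon^2X/2, \tag{8}$$
since the left side is smallest when $H=X$ on $[1-\epsilon,1]$ and $H=0$ elsewhere.

Let $\eta=\epsilon^2/4$ and fix $t\in[\eta,1]$. Put $T=\{e:h_e(t)>1/2\}$, and let $x^T$ be $x$ with the coordinates outside $T$ set to zero. By (6),
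$$\nu(tx)\le\nu(tx^T)+\sum_{e\notin T}x_eh_e(t).$$
Since $x\in P(M)$, we have $x(\operatorname{span}A)\le|A|$ for every $A$. So for $s\le t$,
$$\frac{d}{ds}\nu(sx^T)\le\mathbb E\,x\big(\operatorname{span}R(sx^T)\big)\le s\,x(T)\le t\,x(T).$$
Also $\nu((t-\eta)x)\ge\nu((t-\eta)x^T)$. Together these give
$$\begin{aligned}
\eta H(t-\eta)&\le\nu(tx)-\nu((t-\eta)x)\\
&\le\eta t\,x(T)+\sum_{e\notin T}x_eh_e(t)\\
&\le\eta tH(t)+W(t).
\end{aligned}$$
The last line uses $x(T)\le H(t)+\sum_{e\in T}x_e(1-h_e(t))$ and $\eta t\le1$.

Integrating over $t\in[\eta,1]$ and applying (8),
$$\int_0^1W\ge\eta\left(\int_0^1(1-t)H(t)\,dt-\eta X\right)\ge\frac{\epsilon^4X}{16}.$$
For each $e$, splitting the integral at $\mathbb E\tau_e$ gives
$$\int_0^1\min\{h_e,1-h_e\}\le\mathbb E|\tau_e-\mathbb E\tau_e|\le\sqrt{\operatorname{Var}\tau_e}.$$
By Cauchy–Schwarz,
$$\sum_ex_e\operatorname{Var}\tau_e\ge2^{-8}\epsilon^8X. \tag{9}$$

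**Step 2: fluctuations force regret.** Fix an order and a gambler with output $A$. We may assume $A\subseteq R_1$. The gambler's regret is
$$\Delta=\int_0^1\big(r(R_t)-|A\cap R_t|\big)\,dt.$$
For $t<1$, the integrand has two lower bounds.

- It is at least $|\{e\in A:\tau_e\le t<t_e\}|$, because $|A\cap\operatorname{span}R_t|\le r(R_t)$.
- It is at least $|\{e\notin A:t_e\le t<\tau_e\}|$, because these elements are coloops of $M|R_t$.

Adding the two bounds and integrating,
$$2\Delta\ge\sum_{e:\,t_e\le1}\Big(\mathbf 1_{e\in A}(t_e-\tau_e)^++\mathbf 1_{e\notin A}(\tau_e-t_e)^+\Big). \tag{10}$$

For any random variable $\tau\in[0,1]$,
$$\int_0^1\min\{\mathbb E(t-\tau)^+,\ \mathbb E(\tau-t)^+\}\,dt=\tfrac12\operatorname{Var}\tau. \tag{11}$$
Indeed, the first term is the minimum for $t\le\mathbb E\tau$ and the second is the minimum afterwards. The two integrals are $\frac12\mathbb E[((\mathbb E\tau-\tau)^+)^2]$ and $\frac12\mathbb E[((\tau-\mathbb E\tau)^+)^2]$.

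Let $\mathcal F_e$ record the variables $t_f$ of the elements preceding $e$. The decision on $e$ depends only on $\mathcal F_e$, $t_e$ and independent coins. The variable $t_e$ is independent of $(\mathcal F_e,\tau_e)$ and has density $x_e$ on $[0,1]$. Applying (11) conditionally on $\mathcal F_e$ in (10) gives
$$\mathbb E\Delta\ge\frac14\sum_ex_e\,\mathbb E\operatorname{Var}(\tau_e\mid\mathcal F_e).$$

For the reversed order, the same bound holds with $\mathcal F'_e$, which records the elements following $e$. The threshold $\tau_e$ is a function of the two independent blocks $\mathcal F_e$ and $\mathcal F'_e$. The Efron–Stein inequality therefore gives
$$\mathbb E\operatorname{Var}(\tau_e\mid\mathcal F_e)+\mathbb E\operatorname{Var}(\tau_e\mid\mathcal F'_e)\ge\operatorname{Var}\tau_e.$$
By (9), in one of the two orders every gambler has $\mathbb E\Delta\ge2^{-11}\epsilon^8X$. The prophet earns at most $X/2$ in expectation, so $\rho(M)\ge2^{-10}\epsilon^8$. This proves Theorem 2. ∎

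## 5. Proof of Theorem 3

Fix $x\in P(M)$ and weights $m>0$. By Lemma 6(c), there is an equilibrium with
$$m_e=p_e\big(\max\{b_e,x_e\}+x_e\ln\gamma\big).$$
Put $y_e=\min\{b_e,x_e\}$ and $\omega_e=m_e/(p_ex_e)>\ln\gamma$. Then
$$(\omega_e-\ln\gamma)\,y_e=b_e. \tag{12}$$
Since $\max\{b_e,x_e\}=b_e+x_e-y_e$ and $p\cdot x\le V$,
$$m(E)\le(2+\ln\gamma)V-p\cdot y=\gamma V-p\cdot y. \tag{13}$$

**The random family.** Draw a single $t$ uniformly from $[0,1]$ and set
$$u_e(t)=y_e\min\{1,\ \exp(\omega_et)/\gamma\}.$$
Given $t$, retain each $e$ independently with probability $(1-\exp(-u_e(t)))/x_e\le1$. Let $D$ consist of the sets of retained elements that are independent in the direct sum of the minors of the fine decomposition.

**Analysis of one block.** Fix a block $C$ with minor $N$. Given $t$, let $Z_t$ be the set of retained active elements of $C$. It contains each $e$ independently with probability $1-\exp(-u_e(t))$. Define
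$$q_e(t)=\Pr[e\notin\operatorname{span}_NZ_t],\qquad g(t)=\mathbb E\,r_N(Z_t).$$
Each $q_e$ is nonincreasing, and
$$q_e(t)=\exp(-u_e(t))\,\Pr[e\notin\operatorname{span}_N(Z_t-e)].$$

This identity has two consequences. First, $g'(t)=\sum_{e\in C}u_e'(t)q_e(t)$ at all but finitely many $t$. Second, given $t$, element $e$ is safe with probability
$$\frac{\exp(u_e(t))-1}{x_e}\,q_e(t)\ge\frac{u_e(t)}{x_e}\,q_e(t).$$
Therefore
$$m_e\Pr[e\text{ is safe}]\ge p_C\int_0^1\omega_eu_e(t)q_e(t)\,dt .$$

Before time $(\ln\gamma)/\omega_e$ we have $\omega_eu_e=u_e'$. After that time, $u_e=y_e$ and $u_e'=0$. Using $q_e(t)\ge q_e(1)$ and (12),
$$\int_0^1\omega_eu_eq_e\,dt\ge\int_0^1u_e'q_e\,dt+b_eq_e(1).$$
Since $b|_C\in P(N)$,
$$\sum_{e\in C}b_eq_e(1)=b(C)-\mathbb E\,b(\operatorname{span}_NZ_1)\ge b(C)-g(1).$$
Finally, $g(0)\le\mathbb E|Z_0|\le y(C)/\gamma$. Summing over the block gives
$$\sum_{e\in C}m_e\Pr[e\text{ is safe}]\ge p_C\big(g(1)-g(0)+b(C)-g(1)\big)\ge p_C\Big(b(C)-\frac{y(C)}\gamma\Big).$$

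Summing over all blocks and using (13),
$$\sum_em_e\Pr[e\text{ is safe}]\ge V-\frac{p\cdot y}{\gamma}\ge\frac{m(E)}\gamma.$$
Lemma 5 completes the proof. ∎

## 6. What is not claimed

The theorems establish that the schemes exist, and I have not analyzed their running time. The rate $1/\sqrt k$ in Theorem 1 is optimal. I do not claim optimality for its constant $2.04$, for the exponents in Theorem 2, or for the constant in Theorem 3. By Theorem 3 and [L], the optimal selectability of greedy schemes on general matroids lies between $0.3178$ and $1/e$.

## References

- **[A]** S. Alaei. Bayesian combinatorial auctions: expanding single buyer mechanisms to many buyers. FOCS 2011.
- **[AG+]** N. Alon, N. Gravin, T. Pollner, A. Rubinstein, H. Wang, S. M. Weinberg, Q. Zhang. A bicriterion concentration inequality and prophet inequalities for $k$-fold matroid unions. ITCS 2025.
- **[ALOV]** N. Anari, K. Liu, S. Oveis Gharan, C. Vinzant. Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets of matroids. Proc. AMS, 2024.
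- **[ANN]** M. R. Aminian, R. Niazadeh, P. Nuti. Stationary online contention resolution schemes. Preprint, 2026.
- **[BH]** P. Brändén, J. Huh. Lorentzian polynomials. Annals of Mathematics, 2020.
- **[CVZ]** C. Chekuri, J. Vondrák, R. Zenklusen. Submodular function maximization via the multilinear relaxation and contention resolution schemes. SIAM J. Computing, 2014.
- **[DW]** A. Dinev, S. M. Weinberg. Simple and optimal online contention resolution schemes for $k$-uniform matroids. ITCS 2024.
- **[FSZ]** M. Feldman, O. Svensson, R. Zenklusen. Online contention resolution schemes. SODA 2016.
- **[HKS]** M. Hajiaghayi, R. Kleinberg, T. Sandholm. Automated online mechanism design and prophet inequalities. AAAI 2007.
- **[JMZ]** J. Jiang, W. Ma, J. Zhang. Tight guarantees for multi-unit prophet inequalities and online stochastic knapsack. SODA 2022.
- **[L]** V. Livanos. Simple and optimal greedy online contention resolution schemes. NeurIPS 2022.
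- **[LS]** E. Lee, S. Singla. Optimal online contention resolution schemes via ex-ante prophet inequalities. ESA 2018.
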